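\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\TW}{F_{\mathrm{TW}}}
\newcommand{\KP}{\mathcal K_{\mathrm{PIII}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rhp}[thm]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform large gap asymptotics for random matrix ensembles with a pole at the hard edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Fredholm determinant on $(0,s)$ of the kernel of the Painlev\'e III hierarchy. It is the limiting gap probability at the hard edge of a unitary ensemble whose potential has a pole of order $k$. Dai, Xu and Zhang found its large $s$ asymptotics for a fixed pole strength $\lambda$ and a fixed hard edge exponent $\alpha$. Using the Riemann-Hilbert method, we obtain the asymptotics to all orders, uniformly over all $\lambda>0$ and $\alpha>-1$. When $\lambda$ or $\alpha$ is large, a soft edge forms at a point $a$. We show that one explicit formula, built from the Tracy-Widom distribution, then gives the determinant with relative error $O(a^{-2/3})$ for all $s>0$ simultaneously.
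\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Unitary ensembles with a pole at the hard edge}

Fix $k\in\mathbb N$, and consider the unitary invariant ensemble of positive definite matrices whose eigenvalue density is proportional to
\begin{equation}\label{eq:ens}
\prod_{1\le i<j\le n}(x_i-x_j)^2\prod_{j=1}^n x_j^\alpha e^{-n\left(V(x_j)+(t/x_j)^k\right)},\qquad \alpha>-1,\quad t>0.
\end{equation}
Here $V$ is real analytic and one-cut regular, with a hard edge at the origin. For $t=0$ the smallest eigenvalues follow the Bessel process, while for $t>0$ the pole drives them away from the origin. The two effects balance when $t$ has order $n^{-(2k+1)/k}$. This regime was analyzed by Xu, Dai and Zhao \cite{XDZ} for $V(x)=x$ and $k=1$, and by Atkin, Claeys and Mezzadri \cite{ACM} in general.

\subsection{The limiting kernel}

The limit is described by a Riemann-Hilbert (RH) problem, which we normalize as in \cite{DXZ}. Let $\sigma_1,\sigma_3$ be the Pauli matrices and put $M=(I+i\sigma_1)/\sqrt2$. Powers take their principal values. The $+$ side of an oriented contour is its left side.

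\begin{rhp}\label{rhp:Psi}
Given $\lambda>0$ and $\alpha>-1$, find a $2\times2$ matrix function $\Psi$ as follows.
\begin{enumerate}
\item[\rm(1)] $\Psi$ is analytic off the rays $\arg z=\pm2\pi/3$ and $\arg z=\pi$, which are oriented towards $0$.
\item[\rm(2)] $\Psi_+=\Psi_-\left(\begin{smallmatrix}1&0\\e^{\pm\alpha\pi i}&1\end{smallmatrix}\right)$ on $\arg z=\pm2\pi/3$, and $\Psi_+=\Psi_-\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $(-\infty,0)$.
\item[\rm(3)] $\Psi(z)=\left(I+\Psi_\infty/z+O(z^{-2})\right)z^{-\sigma_3/4}Me^{\sqrt z\sigma_3}$ as $z\to\infty$.
\item[\rm(4)] As $z\to0$ with $|\arg z|<2\pi/3$, $\Psi(z)=\Psi_0(I+O(z))e^{-(-\lambda/z)^k\sigma_3}z^{\alpha\sigma_3/2}$ for a constant matrix $\Psi_0$. For $2\pi/3<\pm\arg z<\pi$, this expression is multiplied on the right by $\left(\begin{smallmatrix}1&0\\\mp e^{\pm\alpha\pi i}&1\end{smallmatrix}\right)$.
\end{enumerate}
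\end{rhp}

By \cite{ACM} there is a unique solution. If $r(\lambda)=i(\Psi_\infty)_{12}$, then $-2\frac{d}{d\lambda}r(\lambda^2)$ solves the $k$-th member of a Painlev\'e III hierarchy. On the negative axis put $(\psi_1,\psi_2)^T=\Psi_-\,(1,-e^{-\alpha\pi i})^T$, and define
\begin{equation}\label{eq:kernel}
K_{\rm PIII}(u,v;\lambda)=e^{\alpha\pi i}\,\frac{\psi_1(-u)\psi_2(-v)-\psi_1(-v)\psi_2(-u)}{2\pi i(u-v)},\qquad u,v>0.
\end{equation}
It is shown in \cite{ACM} that, for a constant $c_V>0$, the correlation kernel of \eqref{eq:ens} on the scale $1/(c_Vn^2)$ converges to $K_{\rm PIII}$ when $2^{-1/k}c_Vn^{(2k+1)/k}t\to\lambda$. In particular, $K_{\rm PIII}$ is positive semidefinite.

\subsection{The gap probability}

Let $\KP$ be the operator with kernel \eqref{eq:kernel} on $L^2(0,s)$. The logarithm of the limiting probability that $(0,s)$ contains no eigenvalue is
\[
F(s)=F(s;\lambda)=\ln\det(I-\KP).
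\]
Dai, Xu and Zhang \cite[Theorem 2.1]{DXZ} proved that, for fixed $\lambda$ and $\alpha$,
\begin{equation}\label{eq:DXZ}
F(s)=-\frac s4+\alpha\sqrt s-\frac{\alpha^2}4\ln s+\mathcal C+O(s^{-1/2}),\qquad s\to+\infty,
\end{equation}
where, with $G$ the Barnes function,
\begin{equation}\label{eq:C}
\mathcal C=\mathcal C(\lambda,\alpha)=\ln\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}+\int_0^\lambda\left(r(t)+\frac{\alpha^2}2-\frac18\right)\frac{dt}{2t}.
\end{equation}
This extends the Bessel asymptotics conjectured in \cite{TWB} and proved in \cite{Ehr,DKV}. For $k=1$, Lyu, Griffin and Chen \cite{LGC} derived expansions from a partial differential equation, with one of $s,\lambda$ held fixed.

Formula \eqref{eq:DXZ} cannot be uniform in the parameters, because the rescaled kernel tends to the Airy kernel as $\lambda\to\infty$ \cite{XDZ,ACM}. The Bessel kernel, which is the case $\lambda=0$, has a similar transition as $\alpha\to\infty$. There the determinant converges to the Tracy-Widom distribution \cite{BF}, and Bornemann \cite{Bor} and Yao and Zhang \cite{YZ} gave a complete expansion when the Tracy-Widom variable is bounded below. Tail estimates for integer $\alpha$ appear in the work of Baik, Deift and Johansson \cite{BDJ}. The regime in which $\alpha$ is comparable to $\sqrt s$ is studied in the physics paper \cite{DLS}. We also mention \cite{CL} on exponential moments in the Bessel-to-Airy transition, and \cite{MSZ,HXZ} on other deformations of the Bessel determinant.

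Our aim is to find the large $s$ behavior of $F$ with no restriction on $\lambda$ or $\alpha$.

\section{Statement of results}

Throughout, the constants in $O(\cdot)$ and $\asymp$, and the constants $c,C>0$, depend only on $k$ and on the order $N$ of the expansion. The only exceptions are \eqref{eq:DXZ} and the conditions at $0$, $-s$ and $\infty$ in RH problems. We call an object \emph{universal} if it does not depend on $k$, $\alpha$, $\lambda$ or $s$.

All results are expressed through the function
\begin{equation}\label{eq:m}
m(s)=1-\frac{\alpha}{\sqrt s}-\frac{\ell}{s^{k+1/2}},\qquad \ell=\frac{(2k-1)!!}{2^{k-1}(k-1)!}\,\lambda^k.
\end{equation}
Since $\sqrt s\,m(s)$ increases from $-\infty$ to $+\infty$, the function $m$ has exactly one positive zero $a=a(\lambda,\alpha)$. We call $a$ the soft edge. It tends to infinity if and only if $\lambda+\alpha$ does.

\subsection{Large gap asymptotics}

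We use the following primitive of $-m^2/4$:
\begin{equation}\label{eq:Theta}
\Theta(s)=-\frac s4+\alpha\sqrt s-\frac{\alpha^2}4\ln s-\frac{\ell\,s^{1/2-k}}{2k-1}+\frac{\alpha\ell\,s^{-k}}{2k}+\frac{\ell^2s^{-2k}}{8k}.
\end{equation}
A polynomial in variables $X_1,X_2,\dots$ is said to have \emph{weight} $j$ if it is homogeneous of degree $j$ when $X_i$ is given degree $i$.

\begin{thm}\label{thm:large}
There are a constant $\nu_0=\nu_0(k)>0$ and universal polynomials $\Pi_j$ of weight $j$ with the following property. Put
\begin{equation}\label{eq:Dj}
\nu(s)=s\,m(s)^3,\qquad D_j=m^{2-2j}\,\Pi_j\left(\frac{m'}m,\dots,\frac{m^{(j)}}m\right).
\end{equation}
For every $N\ge1$, uniformly for all $\lambda>0$, $\alpha>-1$ and $s\ge1$ with $\nu(s)\ge\nu_0$,
\begin{equation}\label{eq:large}
F(s)=\Theta(s)+\mathcal C-\frac18\ln m(s)-\sum_{j=2}^N\int_s^\infty D_j(v)\,dv+O\left(\nu(s)^{-N}\right).
\end{equation}
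The $j$-th integral is $O(\nu(s)^{1-j})$, and
\begin{equation}\label{eq:D2}
-\int_s^\infty D_2(v)\,dv=\frac{3\,m'(s)}{64\,m(s)^3}.
\end{equation}
\end{thm}

The proof gives a recursion for the $\Pi_j$. Each $D_j$ is a rational function of $\sqrt s$, so the integrals are elementary.

\begin{remark}
For $s\ge2a$ we have $m(s)\ge1-2^{-1/2}$ by \eqref{eq:mlower} below, so the error in \eqref{eq:large} is $O(s^{-N})$. In this range, and for fixed $\alpha$, the last three terms of \eqref{eq:Theta} add up to a negative quantity of exact order $\lambda^ks^{1/2-k}$. Hence \eqref{eq:DXZ} holds there with error $o(1)$ if and only if $\lambda=o(s^{1-1/(2k)})$.
\end{remark}

\subsection{A uniform Tracy-Widom formula}

Theorem \ref{thm:large} stops at a distance of order $a^{2/3}$ from the soft edge. The next result has no restriction on $s$. Let $\TW$ be the GUE Tracy-Widom distribution function, and define
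\begin{equation}\label{eq:xi}
\xi(s)=\left(3\int_a^sm(v)^2dv\right)^{1/3},\qquad \kappa_j=\frac{(-1)^jm^{(j+1)}(a)}{m'(a)^{1+2j/3}},
\end{equation}
with the real cube root. For $a\ge1$ we have $\kappa_1\asymp a^{-1/3}$ and $\kappa_j=O(a^{-j/3})$. We also need the function
\begin{equation}\label{eq:U}
U(\xi)=\frac{\xi^2\,\TW'(-\xi)-4\,\TW''(-\xi)}{60\,\TW(-\xi)}-\frac{\max(\xi,0)}{32}.
\end{equation}
It is bounded on $\mathbb R$ and not identically zero; see \eqref{eq:Uasy}.

\begin{thm}\label{thm:uniform}
As $a\to\infty$, uniformly in $\lambda>0$, $\alpha>-1$ and all $s\in(0,\infty)$,
\begin{equation}\label{eq:uniform}
\det(I-\KP)=\TW(-\xi(s))\left(\frac{\xi'(a)}{\xi'(\max(s,a))}\right)^{1/16}\Big(1+\kappa_1U(\xi(s))+O(a^{-2/3})\Big).
\end{equation}
Moreover, with $\zeta_R$ the Riemann zeta function,
\begin{equation}\label{eq:Casy}
\mathcal C(\lambda,\alpha)=-\Theta(a)+\frac1{24}\ln\left(2m'(a)\right)+\zeta_R'(-1)+O(a^{-2/3}).
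\end{equation}
\end{thm}

The error in \eqref{eq:uniform} is relative, although the determinant decays like $e^{-s/4}$. No Painlev\'e III transcendent appears in the formula. If the term $\kappa_1U$ is dropped, the largest relative error has exact order $a^{-1/3}$.

\begin{remark}
Suppose that $a\to\infty$, $\alpha/\sqrt a\to\beta\in[0,1]$ and $s/a\to\sigma$. Then \eqref{eq:uniform} gives
\[
-\frac{F(s)}a\longrightarrow\frac14\int_1^{\max(\sigma,1)}\left(1-\frac\beta{v^{1/2}}-\frac{1-\beta}{v^{k+1/2}}\right)^2dv.
\]
The limit has a third order phase transition at $\sigma=1$.
\end{remark}

\begin{remark}
The leading approximation in \eqref{eq:uniform} is not uniform in $k$. Take $\alpha=0$, fix any $\lambda$, put $s=2\lambda$ and let $k\to\infty$. Then $a\to\lambda$, and $\xi(s)$ and $\xi'(s)$ have positive finite limits. But $\xi'(a)=((k+\frac12)/a)^{2/3}\to\infty$, so the approximation diverges, while the determinant is at most $1$.
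\end{remark}

\subsection{Asymptotics near and below the soft edge}

For expansions to all orders near $a$, the convenient variable is
\begin{equation}\label{eq:x}
x(s)=\operatorname{sgn}(a-s)\left|\frac34\int_a^s\frac{m(v)}{\sqrt{|s-v|}}\,dv\right|^{2/3}.
\end{equation}
Put $h(x)=(2+\max(-x,0))^6$.

\begin{thm}\label{thm:soft}
The following hold uniformly in $\lambda>0$ and $\alpha>-1$.

{\rm(a)} There are polynomials $\Phi_j(x)$ of weight $j$ in $\kappa_1,\dots,\kappa_j$, whose coefficients are universal functions of $x$ of size $O(h(x)^j)$, such that for every $N\ge1$,
\begin{equation}\label{eq:soft}
F(s)=\ln\TW(x)+\sum_{j=1}^N\Phi_j(x)+O\left(\big(a^{-1/3}h(x)\big)^{N+1}\right),\qquad a\to\infty,
\end{equation}
uniformly for $x=x(s)\ge-a^{1/20}$. The first term is $\Phi_1=-\frac{\kappa_1}{15}\TW''/\TW$.

{\rm(b)} If $0<s<a$ and $(a-s)/a^{2/3}\to\infty$, then
\begin{equation}\label{eq:tail}
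-F(s)=\left(1+O\left(\frac a{(a-s)^{3/2}}\right)\right)\int_0^s\frac{e^{-\frac43x(v)^{3/2}}}{8\pi(a-v)}\,dv.
\end{equation}
\end{thm}

\begin{remark}
The ranges of \eqref{eq:large} and \eqref{eq:soft} overlap. Let $s\to\infty$. If $\nu(s)\ge s^{1/10}$, the error in \eqref{eq:large} is $O(s^{-N/10})$. Otherwise \eqref{eq:mlower} gives $s\le a+Ca^{7/10}$. Then $x\ge-Ca^{1/30}$, and the error in \eqref{eq:soft} is also $O(s^{-N/10})$. Together the two expansions determine $F(s)$ up to any power of $1/s$, uniformly over all $\lambda>0$ and $\alpha>-1$.
\end{remark}

\subsection{Organization of the rest of the paper}

Section \ref{sec:RH} recalls the RH problem and the differential identity of \cite{DXZ}, and constructs a $g$-function that absorbs both $\lambda$ and $\alpha$. We then apply the Deift-Zhou method \cite{DZ} in two regimes. Section \ref{sec:hard} proves Theorem \ref{thm:large} with a Bessel parametrix in a disc that shrinks as $s$ approaches $a$. Section \ref{sec:soft} proves Theorem \ref{thm:soft} with a parametrix built from the Airy resolvent. In Section \ref{sec:match} we compare the two expansions on their overlap, which gives Theorem \ref{thm:uniform} and \eqref{eq:D2}. The Appendix checks the results against known formulas for the Bessel kernel.

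Several ingredients have precedents. Estimates that remain uniform up to a soft edge are central to \cite{DIK}; see also \cite{CCR}. Painlev\'e II parametrices for a wall at a soft edge are used in \cite{CK,RZ}. Writing higher corrections through finitely many edge quantities is the idea behind the moment variables of \cite{ACKM}.

\section{A Riemann-Hilbert setting}\label{sec:RH}

\subsection{The RH problem and the differential identity}

We quote the following from \cite[Section 3.1]{DXZ}; solvability is proved in Section 6.1 there.

\begin{prop}[\cite{DXZ}]\label{prop:X}
For $s>0$ there is a unimodular matrix function $X$, analytic off $[-s,0]$ and the contours of $\Psi$ translated by $-s$. It has the jumps of $\Psi$ on the translated contours, and $X_+=X_-e^{\alpha\pi i\sigma_3}$ on $(-s,0)$. It equals $(I+O(1/z))z^{-\sigma_3/4}Me^{\sqrt z\sigma_3}$ at $\infty$, $O(1)e^{-(-\lambda/z)^k\sigma_3}z^{\alpha\sigma_3/2}$ at $0$, and $O(\ln|z+s|)$ at $-s$. Moreover,
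\[
F'(s)=-\frac{e^{\alpha\pi i}}{2\pi i}\lim_{z\to-s}\left(X^{-1}X'\right)_{21}(z),\qquad -\tfrac{2\pi}3<\arg(z+s)<0.
\]
\end{prop}

For $s=0$ put $X=\Psi$. For $s\ge0$ define
\[
Z(z)=X(z)e^{\mp\alpha\pi i\sigma_3/2}\begin{cases}I,&0<\pm\arg(z+s)<2\pi/3,\\ \left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right),&2\pi/3<\pm\arg(z+s)<\pi.\end{cases}
\]
The only jumps of $Z$ lie on the real line, which we orient from left to right:
\begin{equation}\label{eq:Zjump}
Z_+=Z_-\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{ on }(-\infty,-s),\qquad Z_+=Z_-e^{-\alpha\pi i\sigma_3}\ \text{ on }(0,\infty).
\end{equation}
With $w(v)=v^\alpha e^{-2(\lambda/v)^k}$, the product $Z(z)w(-z)^{-\sigma_3/2}$ is bounded near $0$. The first column $\bz_s$ of $Z$ is analytic off $[0,\infty)$. Proposition \ref{prop:X} and \eqref{eq:kernel} become
\begin{equation}\label{eq:diffid}
F'(s)=-\frac1{2\pi i}\det(\bz_s,\bz_s')(-s),\qquad K_{\rm PIII}(v,v)=\frac1{2\pi i}\det(\bz_0,\bz_0')(-v).
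\end{equation}
Both expressions are unchanged when $Z$ is multiplied on the left by a constant unimodular matrix.

\subsection{The $g$-function}

For $b\ge\max(a,1)$ write $\mu=m(b)$, $\beta=\alpha b^{-1/2}$ and $\gamma=\ell b^{-k-1/2}$. Then
\begin{equation}\label{eq:compact}
\mu+\beta+\gamma=1,\qquad0\le\mu<2,\qquad-b^{-1/2}<\beta<1,\qquad0<\gamma<2.
\end{equation}
In particular, $m(b(1+\tau))$ is analytic and uniformly bounded for $|\tau|\le3/4$. This is why all our estimates are uniform. For $b=a$ we have
\begin{equation}\label{eq:mder}
a\,m'(a)=\tfrac12+k\gamma,\qquad-a^2m''(a)=\tfrac34+k(k+2)\gamma,
\end{equation}
and the stated bounds on the $\kappa_j$ follow. For any $a>0$, the identity $\sqrt v\,m(v)=\sqrt v-\sqrt a+\ell(a^{-k}-v^{-k})$ shows that $m(v)$ has the sign of $v-a$, and that
\begin{equation}\label{eq:mlower}
|m(v)|\ge\big|1-\sqrt{a/v}\big|,\qquad v>0.
\end{equation}

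Define
\begin{equation}\label{eq:g}
g(z)=g_b(z)=\sqrt{z+b}\int_0^1m\big(b-(z+b)(1-v^2)\big)\,dv,\qquad z\notin(-\infty,-b]\cup[0,\infty).
\end{equation}

\begin{lem}\label{lem:g}
There are $b_0\ge1$ and $\theta\in(0,\pi/4)$, depending only on $k$, such that the following hold for $b\ge\max(a,b_0)$.
\begin{enumerate}
\item[\rm(i)] $g_++g_-=0$ on $(-\infty,-b)$, and $g(z)-\frac12\ln w(-z)$ is analytic off $(-\infty,-b]$.
\item[\rm(ii)] Near $\infty$, for $\pm\Im z>0$, $g(z)=\mp\frac{\alpha\pi i}2+\sqrt z\,f(1/z)$, where $f$ is analytic at $0$ and $f(0)=1$.
\item[\rm(iii)] If $z=-b+b\tau e^{\pm i(\pi-\theta)}$ with $\tau>0$, then $\Re g(z)\ge c\sqrt{b\tau}\,(\mu+\min(1,\tau))$.
\item[\rm(iv)] If $b=a$ and $0<v<a$, then $-g(-v)=\frac23x(v)^{3/2}\ge(a-v)^{3/2}/(3a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation $g_++g_-=0$ is clear from \eqref{eq:g}. For $-b<z<0$, a change of variable gives
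\begin{equation}\label{eq:gAbel}
g(z)=\frac12\int_{-z}^b\frac{m(v)}{\sqrt{v+z}}\,dv.
\end{equation}
By the beta integral, $\frac\ell2\int_{-z}^\infty v^{-k-1/2}(v+z)^{-1/2}dv=(-\lambda/z)^k$. Therefore
\[
g(z)=\frac12\ln w(-z)+\sqrt{z+b}-\alpha\ln\big(\sqrt b+\sqrt{z+b}\big)+\frac\ell2\int_b^\infty\frac{dv}{v^{k+1/2}\sqrt{v+z}}.
\]
This identity continues analytically and proves (i). It also shows that $g\pm\frac{\alpha\pi i}2-\sqrt z\to0$ at infinity. The quotient of this function by $\sqrt z$ has no jump near infinity, and (ii) follows.

The equality in (iv) is \eqref{eq:gAbel}. The inequality follows from \eqref{eq:g}, because $m(a-a\tau)\le-\tau/2$ for $0<\tau<1$ by \eqref{eq:mlower}.

For (iii), write $g(-b-b\tau)=\pm i\sqrt b\,\psi(\tau)$ for $\mp\Im\tau>0$, where
\[
\psi(\tau)=\sqrt\tau\int_0^1\big(\mu+\beta e_{1/2}+\gamma e_{k+1/2}\big)\big(\tau(1-v^2)\big)\,dv,\qquad e_j(\tau)=1-(1+\tau)^{-j}.
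\]
Put $\varpi(\tau)=|\tau|^{1/2}(\mu+\min(1,|\tau|))$. Then $|\psi|\le C\varpi$ for $\Re\tau>0$. For $\tau>0$ we have $\frac12e_j+\tau e_j'\asymp\min(1,\tau)$. So, by \eqref{eq:compact},
\[
\tau\psi'(\tau)\ge\sqrt\tau\left(\frac\mu2+\Big(c\big(\max(\beta,0)+\gamma\big)-Cb^{-1/2}\Big)\min(1,\tau)\right).
\]
Since $\mu+\max(\beta,0)+\gamma\ge1$, this is at least $c'\varpi(\tau)$ when $b_0$ is large. Taylor's formula in $\theta$ and Cauchy's estimate give
\[
\mp\Im\psi(\tau e^{\mp i\theta})=\theta\tau\psi'(\tau)+O(\theta^2\varpi(\tau)).
\]
A small fixed $\theta$ now yields (iii).
\end{proof}

\subsection{Parametrices and the final transformation}\label{sec:scheme}

We shall use the following scheme three times. Let $y$ be a positive multiple of $z+b$. Put $\Lambda=\left(\begin{smallmatrix}1&0\\\mp1&1\end{smallmatrix}\right)$ for $\pi-\theta<\pm\arg y<\pi$, and $\Lambda=I$ elsewhere. The outer parametrix is $P^{(\infty)}=(\eta y)^{-\sigma_3/4}M$, where $\eta>0$ is at our disposal.

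Take a disc $|y|<\delta$ that does not contain $z=0$, with $\delta$ small and depending only on $k$. We assume that either $s=0$ or $-s$ lies in the disc. A local parametrix is a unimodular function $P$ with the same jump as $Z$ in the disc, and with at most a logarithmic singularity at $-s$. Define
\begin{equation}\label{eq:R}
R=\begin{cases}LZ\Lambda e^{-g\sigma_3}(P^{(\infty)})^{-1},&|y|>\delta,\\ LZP^{-1},&|y|<\delta.\end{cases}
\end{equation}
Moving the lens boundaries changes the behavior at infinity only by exponentially small terms. So by Lemma \ref{lem:g}(ii) we can choose the constant unimodular matrix $L$ such that $R=I+O(1/y)$ at infinity.

By \eqref{eq:Zjump} and Lemma \ref{lem:g}(i), $R$ is bounded, is analytic in the disc, and has no jump on $z<-b$ or on $z>0$. Its jump on the clockwise circle $|y|=\delta$ is
\begin{equation}\label{eq:Jcircle}
J_R=P\Lambda e^{-g\sigma_3}(P^{(\infty)})^{-1}.
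\end{equation}
The remaining jumps are
\begin{equation}\label{eq:Jrest}
P^{(\infty)}\begin{pmatrix}1&0\\e^{-2g}&1\end{pmatrix}(P^{(\infty)})^{-1}\qquad\text{and}\qquad P^{(\infty)}\begin{pmatrix}1&e^{2g}\\0&1\end{pmatrix}(P^{(\infty)})^{-1}.
\end{equation}
The first occurs on the rays $\arg y=\pm(\pi-\theta)$, $|y|>\delta$. The second occurs only when $s=0$, on the segment from the circle to $z=0$.

In each application the contour is fixed in the $y$-plane. The standard small norm theory \cite{DKMVZ,KMVV} therefore applies, in the following form.

\begin{lem}\label{lem:small}
Suppose that $J_R=I+\sum_{j=1}^N\omega^jJ_j+O(\omega^{N+1})$ on the circle. Assume that the $J_j$ are meromorphic in $|y|\le2\delta$ with a pole only at $0$, and uniformly bounded for $\delta/2\le|y|\le2\delta$. Suppose also that $J_R-I=O(\omega^{N+1})$ in $L^2\cap L^\infty$ on the rest of the contour. Then, for small $\omega$, we have $R=I+O(\omega)$ at any fixed distance from the contour, and
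\begin{equation}\label{eq:rec}
R=I+\sum_{j=1}^N\omega^jR_j+O(\omega^{N+1}),\qquad R_j=-\Big[J_j+\sum_{i=1}^{j-1}R_iJ_{j-i}\Big]_{\ge0},
\end{equation}
for $|y|\le\delta/2$. Here $[\,\cdot\,]_{\ge0}$ is the regular part of the Laurent series at $0$. The expansion can be differentiated in $y$.
\end{lem}

\section{Asymptotics of $\frac{\partial}{\partial s}F(s;\lambda)$ beyond the soft edge}\label{sec:hard}

Let $s\ge1$, and let $\nu=\nu(s)$ be large. Then $s>a$, and $s\ge\nu/8$ by \eqref{eq:compact}. We apply Section \ref{sec:scheme} with
\[
b=s,\qquad y=\frac{z+s}{s\mu},\qquad\eta=1.
\]
By \eqref{eq:g}, $g=\sqrt{\nu y}\,\rho(y)$, where
\[
\rho(y)=\frac1\mu\int_0^1m\big(s-s\mu y(1-v^2)\big)\,dv=1+\sum_{j\ge1}\rho_jy^j.
\]
Each $\rho_j$ is a universal multiple of $(s\mu)^jm^{(j)}(s)/m(s)$, and $\rho_1=-\frac23sm'(s)$. By \eqref{eq:compact}, $|\rho(y)-1|\le C|y|$ for $|y|\le1/4$. In particular, the $\rho_j$ are uniformly bounded.

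\subsection{Local parametrix near $-s$}

We use the Bessel parametrix of order zero \cite{KMVV} in the form
\[
B(\zeta)=\pi^{\sigma_3/2}\begin{pmatrix}I_0(\sqrt\zeta)&\frac i\pi K_0(\sqrt\zeta)\\ \pi i\sqrt\zeta\,I_0'(\sqrt\zeta)&-\sqrt\zeta\,K_0'(\sqrt\zeta)\end{pmatrix}.
\]
It is unimodular and has the jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $(-\infty,0)$. Its first column is $\sqrt\pi\,(1+\zeta/4,\,i\zeta/2)^T+O(\zeta^2)$ at $0$. As $\zeta\to\infty$,
\begin{equation}\label{eq:Basy}
B(\zeta)\Lambda e^{-\sqrt\zeta\sigma_3}\sim\zeta^{-\sigma_3/4}\Big(I+\sum_{j\ge1}B_j\zeta^{-j/2}\Big)M,\qquad B_1=-\frac i8\begin{pmatrix}0&1\\3&0\end{pmatrix}.
\end{equation}
The matrix $B_j$ is diagonal for even $j$ and off-diagonal for odd $j$. The expansion is uniform when the lens boundaries lie within an angle $\theta/2$ of $\arg\zeta=\pm(\pi-\theta)$.

For small $\delta$, the map $\zeta=g^2=\nu y\rho(y)^2$ is conformal in $|y|\le2\delta$ and changes arguments by less than $\theta/2$. We take
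\[
P=\big(\sqrt\nu\,\rho(y)\big)^{\sigma_3/2}B(\zeta).
\]
By \eqref{eq:Jcircle} and \eqref{eq:Basy}, the jump on the circle has the form required by Lemma \ref{lem:small}, with
\begin{equation}\label{eq:Jj}
\omega=\nu^{-1/2},\qquad J_j=\rho(y)^{-j}y^{-j/2}\,y^{-\sigma_3/4}B_j\,y^{\sigma_3/4}.
\end{equation}
On the rays, Lemma \ref{lem:g}(iii) gives $\Re g\ge c\sqrt{\nu|y|}$. Thus Lemma \ref{lem:small} applies to every order.

\subsection{Expansion of the derivative}

In the disc we have $LZ=RP$. Substituting this in \eqref{eq:diffid}, and using the first column of $B$ at $0$, we obtain
\begin{equation}\label{eq:FprimeR}
s\mu F'(s)=-\frac\nu4+\frac{i\sqrt\nu}2\,(R^{-1}\partial_yR)_{21}(0).
\end{equation}

The recursion \eqref{eq:rec} preserves two properties of \eqref{eq:Jj}. First, $J_j$ is diagonal for even $j$ and off-diagonal for odd $j$. Second, if $\rho_i$ has weight $i$ and $y$ has weight $-1$, then the $(l,l')$ entry of $J_j$ is homogeneous of weight $(j+l'-l)/2$.

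It follows that $(R^{-1}\partial_yR)_{21}(0)$ contains only odd powers of $\omega$. The coefficient of $\omega^{2j-1}$ is a universal polynomial of weight $j$ in $\rho_1,\rho_2,\dots$. Its contribution to $F'(s)$ therefore has the form
\[
(s\mu)^{-1}\nu^{1-j}(s\mu)^j\,\Pi_j(m'/m,\dots,m^{(j)}/m)=D_j(s),
\]
and this defines $\Pi_j$. For $j=1$ we have $(R_1)_{21}=3i/(8\rho)$, so $D_1=3\rho_1/(16s\mu)=-m'/(8m)$. Using Lemma \ref{lem:small} to order $2N$, we conclude that
\begin{equation}\label{eq:Fprime}
F'=-\frac{m^2}4-\frac{m'}{8m}+\sum_{j=2}^ND_j+O\left(\frac{\nu^{-N}}{sm}\right),\qquad D_j=O\left(\frac{\nu^{1-j}}{sm}\right).
\end{equation}

\subsection{Proof of Theorem \ref{thm:large}}

For $s>a$ with $s\ge1$, we see from \eqref{eq:compact} with $b=s$ that
\begin{equation}\label{eq:nuprime}
\frac{\nu'(s)}{m(s)^2}=1+\frac\beta2+\Big(3k+\frac12\Big)\gamma\in\Big[\frac12,\,6k+3\Big].
\end{equation}
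Thus $\nu$ is increasing, and \eqref{eq:Fprime} holds on all of $[s,\infty)$ once $\nu(s)\ge\nu_0$. Also $1/(sm)\le2\nu'/\nu$, so
\[
\int_s^\infty\frac{\nu(v)^{-j}}{v\,m(v)}\,dv\le\frac2j\,\nu(s)^{-j},\qquad j\ge1.
\]
For each fixed pair $(\lambda,\alpha)$, the function $F-\Theta+\frac18\ln m$ tends to $\mathcal C$ at infinity, by \eqref{eq:DXZ}. Integrating \eqref{eq:Fprime} over $(s,\infty)$ gives \eqref{eq:large} and the bounds on its terms. This proves the theorem apart from \eqref{eq:D2}. That identity is proved in Section \ref{sec:D2} and is not used before then. \qed

\section{Asymptotic analysis near and below the soft edge}\label{sec:soft}

Now let $a$ be large. We apply Section \ref{sec:scheme} with $b=a$ and $y=(z+a)/a$. Put
\[
\eps=a^{-1}m'(a)^{-2/3}\asymp a^{-1/3}.
\]
By \eqref{eq:g}, $g=-\frac23\zeta^{3/2}$ near $y=0$, where
\[
\zeta=\frac{y\,\phi(y)}\eps,\qquad\phi(y)^{3/2}=-\frac3{2am'(a)\,y}\int_0^1m\big(a-ay(1-v^2)\big)\,dv.
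\]
By \eqref{eq:compact} and \eqref{eq:mder}, $\phi=1+\sum_{j\ge1}\phi_jy^j$ is analytic and uniformly bounded in a fixed disc. We choose $\delta$ so that $\zeta$ is conformal in $|y|\le2\delta$ and changes arguments by less than $\theta/2$. Expanding $m$ at $a$ shows that $\eps^j\phi_j$ is a universal polynomial of weight $j$ in the $\kappa_i$, and that $\eps\phi_1=\frac4{15}\kappa_1$.

For $|s-a|\le\delta a$ we have $x(s)=\zeta|_{z=-s}$. For all other $s$, \eqref{eq:mlower} gives $|x(s)|\ge ca^{1/3}$.

We use the Airy parametrix in the form
\[
A(\zeta)=\sqrt{2\pi}\begin{pmatrix}\Ai&\frac12(\pm\Ai+i\,\mathrm{Bi})\\-i\Ai'&-\frac i2(\pm\Ai'+i\,\mathrm{Bi}')\end{pmatrix}(\zeta),\qquad\pm\Im\zeta>0,
\]
and denote its first column by $\ba$. It is unimodular and has the jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on all of $\mathbb R$. With the same conventions as in \eqref{eq:Basy},
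\begin{equation}\label{eq:Aasy}
A(\zeta)\Lambda e^{\frac23\zeta^{3/2}\sigma_3}\sim\zeta^{-\sigma_3/4}\Big(I+\sum_{j\ge1}A_j\zeta^{-3j/2}\Big)M,
\end{equation}
where $A_j$ is diagonal for even $j$ and off-diagonal for odd $j$; see \cite{DKMVZ}.

\subsection{The case $s=0$ and the proof of Theorem \ref{thm:soft}(b)}

Take $s=0$, $\eta=1$ and $P=(\phi/\eps)^{\sigma_3/4}A(\zeta)$. By \eqref{eq:Aasy}, $J_R=I+O(a^{-1/2})$ on the circle. By Lemma \ref{lem:g}(iii) and (iv), the jumps \eqref{eq:Jrest} are exponentially close to $I$. Hence $R=I+O(a^{-1/2})$ away from the contour.

Put
\[
\mathbf v=L\bz_0e^{-g},\qquad\mathbf n=2^{-1/2}\big(y^{-1/4},\,iy^{1/4}\big)^T,
\]
so that $\det(\mathbf n,\partial_y\mathbf n)=i/(4y)$. The vector $\mathbf v$ is analytic in $\Re y>0$, since it has no jump there and is bounded at $y=1$.

We claim that $\mathbf v=\mathbf n+O(a^{-1/2})$ on the boundary of the rectangle $\delta/8\le\Re y\le2$, $|\Im y|\le1$. Away from $|y|=\delta$, this follows from \eqref{eq:R} and \eqref{eq:Aasy}. Near $|y|=\delta$, we repeat the construction with radius $\delta/2$, which leaves $L$ unchanged. Cauchy's formula now gives
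\[
\det(\mathbf v,\partial_y\mathbf v)=\frac i{4y}\big(1+O(a^{-1/2})\big),\qquad\delta/4\le y\le1.
\]

For $a^{-1/3}\le y\le\delta/4$ we have $\mathbf v=R\operatorname{diag}(f_1(\zeta),f_2(\zeta))\,\mathbf n$. Here $f_i=1+O(\zeta^{-3/2})$ and $f_i'=O(\zeta^{-5/2})$, by the asymptotics of $\Ai$ and $\Ai'$. Since $R^{-1}\partial_yR=O(a^{-1/2})$, the same formula holds with error $O(\zeta^{-3/2})=O(a^{-1/2}y^{-3/2})$. By \eqref{eq:diffid} and Lemma \ref{lem:g}(iv),
\[
K_{\rm PIII}(v,v)=\frac{e^{-\frac43x(v)^{3/2}}}{8\pi(a-v)}\left(1+O\left(\frac a{(a-v)^{3/2}}\right)\right),\qquad0<v\le a-a^{2/3}.
\]

For $s\le a-a^{2/3}$, integration and Lemma \ref{lem:g}(iv) give $\tr\KP=O\big(e^{-2(a-s)^{3/2}/(3a)}\big)$. Because $\KP\ge0$, we have $-F(s)=\tr\KP\,(1+O(\tr\KP))$ whenever the trace is at most $1/2$. This proves \eqref{eq:tail}. \qed

\medskip
The same bound on the trace shows that
\begin{equation}\label{eq:Fsmall}
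F(s)=O\big(e^{-a^{1/20}}\big)\qquad\text{if }x(s)\ge\tfrac14a^{1/20}.
\end{equation}

\subsection{The Airy parametrix with a gap}

We recall some facts from \cite{TWA}. Let $q$ be the Hastings-McLeod solution of $q''=xq+2q^3$, and put $u(x)=\int_x^\infty q^2$ and $p=q'+uq$. Then
\begin{equation}\label{eq:TWid}
\TW'/\TW=u,\qquad\TW''/\TW=u^2-q^2,\qquad(u^2-q^2)'=-2pq.
\end{equation}
Let $\mathcal K_x$ be the Airy kernel operator on $L^2(x,\infty)$, and put $\ba_x=(I-\mathcal K_x)^{-1}\ba$. Then $\ba_x(x)=\sqrt{2\pi}\,(q(x),-ip(x))^T$. The resolvent kernel is
\[
\mathcal R(v,v')=\frac{\det(\ba_x(v'),\ba_x(v))}{2\pi i(v-v')},
\]
and it satisfies $\mathcal R(x,x)=u(x)$ and $\partial_x\ba_x(v)=-\mathcal R(v,x)\ba_x(x)$.

As $x\to+\infty$, the functions $p,q,u$ are $O(e^{-x})$. As $x=-\xi\to-\infty$, we have $q'=O(1)$ and
\begin{equation}\label{eq:HM}
q^2=\frac\xi2-\frac1{8\xi^2}+O(\xi^{-5}),\qquad u=\frac{\xi^2}4+\frac1{8\xi}+\frac9{64\xi^4}+O(\xi^{-7}).
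\end{equation}

For a column $\mathbf c=(c_1,c_2)^T$ write $\mathbf c^\perp=(-c_2,c_1)$. Following \cite{IIKS}, define
\begin{equation}\label{eq:Y}
Y_x(\zeta)=I-\frac1{2\pi i}\int_x^\infty\frac{\ba_x(v)\,\ba(v)^\perp}{v-\zeta}\,dv.
\end{equation}
Then $\det Y_x=1$, $Y_x\ba=\ba_x$, and $Y_{x,+}=Y_{x,-}(I-\ba\ba^\perp)$ on $(x,\infty)$. Since $A_+=(I+\ba\ba^\perp)A_-$, the product $Y_xA$ has no jump on $(x,\infty)$. It has the jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $(-\infty,x)$ and a logarithmic singularity at $x$.

Differentiating \eqref{eq:Y} with the formulas for $\mathcal R$ gives the Schlesinger equation
\begin{equation}\label{eq:Schl}
\partial_xY_x(\zeta)=\frac{\Omega(x)}{x-\zeta}\,Y_x(\zeta),\qquad\Omega(x)=\frac{\ba_x(x)\,\ba_x(x)^\perp}{2\pi i}=\begin{pmatrix}pq&-iq^2\\-ip^2&-pq\end{pmatrix}.
\end{equation}
By \eqref{eq:HM}, $\Omega(x)=O((1+|x|)^5)$ for $x\le0$. For $x\ge0$, $\Omega(x)=O(e^{-2x})$.

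The norm of $(I-\mathcal K_x)^{-1}$ grows exponentially as $x\to-\infty$. The next lemma shows that only a polynomial loss reaches the matching condition.

\begin{lem}\label{lem:model}
There are universal continuous matrix functions $W_j(x)=O(h(x)^j)$ such that, for every $N$,
\[
Y_x(\zeta)A(\zeta)\Lambda e^{\frac23\zeta^{3/2}\sigma_3}=\left(I+\sum_{j=1}^N\frac{W_j(x)}{\zeta^j}+O\left(\frac{h(x)^{N+1}}{|\zeta|^{N+1}}\right)\right)\zeta^{-\sigma_3/4}M,
\]
uniformly for $x\in\mathbb R$ and $|\zeta|\ge2\max(h(x),x)$.
\end{lem}

\begin{proof}
After conjugation by $\zeta^{-\sigma_3/4}$, the series in \eqref{eq:Aasy} becomes $I$ plus a series in negative integer powers of $\zeta$. So it suffices to prove an expansion of the stated type for $Y_x$.

For $x\ge0$ we have $\|\mathcal K_x\|\le\|\mathcal K_0\|<1$. Hence the density in \eqref{eq:Y} and its derivative are $O(e^{-v})$, uniformly in $x$. The expansion follows on expanding $1/(v-\zeta)$ in a finite geometric series.

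For $x<0$, equation \eqref{eq:Schl} shows that $Y_xY_0^{-1}$ is analytic off $[x,0]$ and equals $I$ at infinity. By Gronwall's inequality,
\[
\|Y_x(\zeta)Y_0(\zeta)^{-1}\|\le\exp\int_x^0\frac{\|\Omega(v)\|}{|v-\zeta|}\,dv\le C,\qquad|\zeta|\ge h(x).
\]
By Cauchy's estimates, its $j$-th Laurent coefficient is at most $Ch(x)^j$. Multiplying by the expansion of $Y_0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:soft}(a)}

Let $x=x(s)$, and suppose first that $|x|\le a^{1/20}$. Then $z=-s$ lies in $|y|<\delta/4$. Take
\[
\eta=1/\eps,\qquad P=E\,Y_x(\zeta)A(\zeta),\qquad E=\phi^{\sigma_3/4}.
\]
By Lemma \ref{lem:model}, the jump on the circle is
\begin{equation}\label{eq:Jsoft}
J_R=I+\sum_{j=1}^N\eps^j\,\frac{EW_j(x)E^{-1}}{(y\phi)^j}+O(\omega^{N+1}),\qquad\omega=\eps h(x)=O(a^{-1/30}).
\end{equation}
On the rays, $\Re g\ge c\sqrt{a|y|}$. So Lemma \ref{lem:small} applies.

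In the disc, $L\bz_s=RE\,\ba_x(\zeta)$. Since $dx/ds=-d\zeta/dz$ at $z=-s$, the identity \eqref{eq:diffid} gives
\begin{equation}\label{eq:dFdx}
\frac{dF}{dx}=u(x)+\tr\big(H\,\Omega(x)\big),\qquad H=(RE)^{-1}\partial_\zeta(RE)\big|_{\zeta=x}.
\end{equation}

Give $\phi_i$ weight $i$ and $y$ weight $-1$. The coefficient of $\eps^j$ in \eqref{eq:Jsoft} then has weight $j$. It also has degree $j$ in the entries of the $W_i$, where $W_i$ counts with degree $i$. The recursion \eqref{eq:rec} preserves both properties. Moreover, $y$ is an analytic function of $\eps\zeta=y\phi(y)$, and $\partial_\zeta=\eps\,((y\phi)')^{-1}\partial_y$. Taylor expansion in $\eps x$ therefore yields
\[
H=\sum_{j=1}^NH_j+O\big(\eps^{N+1}(h(x)+|x|)^N\big).
\]
Here $H_j$ is a polynomial of weight $j$ in the quantities $\eps^i\phi_i$, and hence in the $\kappa_i$. Its coefficients are universal polynomials of degree $j-1$ in $x$ and the $W_i(x)$, so they are $O((h(x)+|x|)^{j-1})$. Only $E$ contributes at first order, and
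\[
H_1=\tfrac14\eps\phi_1\sigma_3=\tfrac1{15}\kappa_1\sigma_3.
\]

Define $\Phi_j(x)=-\int_x^\infty\tr(H_j\Omega)$. By the bounds on $\Omega$, its coefficients are $O(h(x)^j)$, and they are $O(e^{-x})$ for $x\ge0$. By \eqref{eq:TWid},
\[
\Phi_1=-\frac{2\kappa_1}{15}\int_x^\infty pq=-\frac{\kappa_1}{15}\,\frac{\TW''}{\TW}.
\]
Integrating \eqref{eq:dFdx} from $x$ to $a^{1/20}$, and using \eqref{eq:Fsmall} at the upper end, we obtain \eqref{eq:soft}. For $x>a^{1/20}$, both $F(s)$ and the explicit terms of \eqref{eq:soft} are $O(e^{-a^{1/20}})$, so the estimate holds there too. \qed

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:match}

Let $a$ be large, write $\xi=\xi(s)$, and put
\[
\Delta=F(s)-\ln\TW(-\xi)+\frac1{16}\ln\frac{\xi'(\max(s,a))}{\xi'(a)}-\kappa_1U(\xi).
\]
By \eqref{eq:HM} and the value of the Tracy-Widom constant \cite{DIK,BBD}, as $\xi\to+\infty$,
\begin{equation}\label{eq:TWtail}
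\ln\TW(-\xi)=-\frac{\xi^3}{12}-\frac18\ln\xi+\chi+T(\xi),\qquad T(\xi)=\frac3{64\xi^3}+O(\xi^{-6}),
\end{equation}
where $\chi=\frac1{24}\ln2+\zeta_R'(-1)$. By \eqref{eq:TWid} and \eqref{eq:HM},
\begin{equation}\label{eq:Uasy}
U(\xi)=-\frac3{256\,\xi^2}+O(\xi^{-5}).
\end{equation}
Thus $U$ is bounded, and \eqref{eq:uniform} is equivalent to $\Delta=O(\eps^2)$.

\subsection{The two expansions in the variable $\xi$}

Put $\sigma=m'(a)^{2/3}(s-a)$, so that $\eps\sigma=(s-a)/a$. Expanding at $s=a$ gives
\begin{equation}\label{eq:series}
\widehat m:=\frac{m(s)}{m'(a)^{1/3}}=\sigma-\frac{\kappa_1}2\sigma^2+\cdots,\qquad\xi=\sigma-\frac{\kappa_1}4\sigma^2+\cdots,\qquad x=-\sigma+\frac{4\kappa_1}{15}\sigma^2+\cdots.
\end{equation}
In each series, the coefficient of $\sigma^{j+1}$ is a universal polynomial of weight $j$ in the $\kappa_i$. Each series, divided by $\sigma$, is a uniformly bounded analytic function of $\eps\sigma$ in a fixed disc. Hence, for $\eps|\xi|\le c$,
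\[
x=-\xi+\frac{\kappa_1}{60}\xi^2+\pi_1\xi^3+O(\eps^3\xi^4),\qquad\frac1{16}\ln\frac{\xi'(s)}{\xi'(a)}=-\frac{\kappa_1}{32}\xi+\pi_2\xi^2+O(\eps^3|\xi|^3),
\]
where $\pi_1,\pi_2$ are universal linear combinations of $\kappa_1^2$ and $\kappa_2$.

Insert this in \eqref{eq:soft} with $N=2$, and apply Taylor's formula at $-\xi$. This requires three derivatives of $\ln\TW$, two of the coefficient of $\Phi_1$, and one of the coefficients of $\Phi_2$. By their formulas in Section \ref{sec:soft}, these derivatives grow at most polynomially as $x\to-\infty$ and decay exponentially as $x\to+\infty$. The terms of weight one cancel, by \eqref{eq:U}. So there are an integer $d\ge7$ and universal functions $V_1,V_2$ such that
\begin{equation}\label{eq:inner}
\Delta=\kappa_1^2V_1(\xi)+\kappa_2V_2(\xi)+O\big(\eps^3(1+\xi_+)^d\big),\qquad V_i(\xi)=O\big((1+\xi_+)^d\big),
\end{equation}
for $|\xi|\le\frac12a^{1/20}$, where $\xi_+=\max(\xi,0)$. For $\xi\le-\frac12a^{1/20}$, $\Delta$ is exponentially small by \eqref{eq:Fsmall}. It remains to treat large positive $\xi$.

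For $s>a$ we have $(\xi^3)'=3m^2$. Hence $\xi^3\asymp\nu$ by \eqref{eq:nuprime}. Also
\[
\Theta(s)=\Theta(a)-\frac{\xi^3}{12},\qquad\xi'(s)=\frac{m(s)^2}{\xi^2},\qquad\xi'(a)=m'(a)^{2/3}.
\]
For $\xi\ge\xi_0(k)$, formulas \eqref{eq:large} and \eqref{eq:TWtail} therefore give
\[
\Delta=\Delta_\infty-T(\xi)-\kappa_1U(\xi)-\sum_{j=2}^N\int_s^\infty D_j+O(\xi^{-3N}),\qquad\Delta_\infty:=\mathcal C+\Theta(a)-\frac{\ln m'(a)}{24}-\chi.
\]

By \eqref{eq:Dj}, the form $D_j\,ds$ is unchanged when $(m,s)$ is replaced by $(\widehat m,\sigma)$. By \eqref{eq:series}, there are universal numbers $d_j,\tilde d_j$ such that
\begin{equation}\label{eq:Djxi}
D_j\,ds=\xi^{2-3j}\big(d_j+\tilde d_j\kappa_1\xi+O(\eps^2\xi^2)\big)\,d\xi
\end{equation}
for $\eps\xi\le c$. The same formula holds for $\eps\xi\ge c$, because $D_j/\xi'=O(\xi^{2-3j})$ by \eqref{eq:Fprime}. For $j\ge2$, the error term integrates to $O(\eps^2/\xi)$. Thus
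\begin{equation}\label{eq:outer}
\Delta=\Delta_\infty+f_N(\xi)+\kappa_1\tilde f_N(\xi)+O\big(\eps^2/\xi+\xi^{-3N}\big),\qquad\xi\ge\xi_0,
\end{equation}
where
\begin{equation}\label{eq:fN}
f_N=-T-\sum_{j=2}^N\frac{d_j\,\xi^{3-3j}}{3j-3},\qquad\tilde f_N=-U-\sum_{j=2}^N\frac{\tilde d_j\,\xi^{4-3j}}{3j-4}.
\end{equation}
Both functions are universal and tend to $0$ at infinity.

\subsection{Comparison on the overlap}

Since $f_N,\tilde f_N,V_1,V_2$ do not depend on the parameters, we may choose the parameters freely in order to estimate them. Every $a>0$ and every $\beta=\alpha/\sqrt a\in[0,1)$ arise from some admissible pair $(\lambda,\alpha)$.

Let $\osc$ denote oscillation on $[\Xi,2\Xi]$, where $\Xi$ is large. If $4\Xi\le a^{1/20}$, then \eqref{eq:inner} and \eqref{eq:outer} give
\begin{equation}\label{eq:osc}
\osc\big(f_N+\kappa_1\tilde f_N\big)=O\big(\eps^2\Xi^d+\Xi^{-3N}\big).
\end{equation}
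Letting $a\to\infty$ shows that $\osc f_N=O(\Xi^{-3N})$. Next take $N\ge d$ and $a=\Xi^{9N/2}$, so that $\kappa_1\asymp\eps\asymp\Xi^{-3N/2}$. Then \eqref{eq:osc} gives $\osc\tilde f_N=O(\Xi^{-N/2})$. Summing over dyadic intervals, we find
\begin{equation}\label{eq:fsmall}
f_N(\xi)=O(\xi^{-3N}),\qquad\tilde f_N(\xi)=O(\xi^{-N/2}),\qquad N\ge d.
\end{equation}
With $N=4d+6$, formula \eqref{eq:outer} becomes
\begin{equation}\label{eq:outer2}
\Delta=\Delta_\infty+O\big(\eps^2/\xi+\xi^{-2d-3}\big),\qquad\xi\ge\xi_0,
\end{equation}
for all admissible parameters with $a$ large.

Now compare \eqref{eq:inner} with \eqref{eq:outer2}, for a fixed $\beta\in[0,1)$ and $a=\Xi^{3d+3}$. Then $\eps\asymp\Xi^{-d-1}$, and we obtain
\[
\osc\Big(V_1+\frac{\kappa_2}{\kappa_1^2}V_2\Big)=O(1/\Xi).
\]
The ratio $\kappa_2/\kappa_1^2=m'(a)m'''(a)/m''(a)^2$ depends only on $\beta$ and $k$. It equals $(2k+5)/(2k+3)$ at $\beta=0$ and tends to $5/3$ as $\beta\to1$, so it takes at least two values. Hence $\osc V_i=O(1/\Xi)$ for $i=1,2$. Dyadic summation shows that $V_1$ and $V_2$ are bounded.

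We return to arbitrary parameters. Since $d\ge7$, we have $\eps^{-1/d}\le\frac12a^{1/20}$ for large $a$. For $\xi\le\eps^{-1/d}$, \eqref{eq:inner} now gives $\Delta=O(\eps^2)$. For $\xi\ge\eps^{-1/d}$, \eqref{eq:outer2} gives $\Delta=\Delta_\infty+O(\eps^2)$. Both hold at $\xi=\eps^{-1/d}$, so $\Delta_\infty=O(\eps^2)$, which is \eqref{eq:Casy}. It follows that $\Delta=O(\eps^2)$ for all $s>0$, and Theorem \ref{thm:uniform} is proved. \qed

\subsection{Proof of \eqref{eq:D2}}\label{sec:D2}

Since $\Pi_2$ has weight two, there are universal constants $c_1,c_2$ such that
\[
D_2=c_1\left(\frac{m'}{m^3}\right)'+c_2\,\frac{m''}{m^3}.
\]
By \eqref{eq:series}, the integrated form of \eqref{eq:Djxi} for $j=2$ is
\[
-\int_s^\infty D_2=\frac{c_1}{\xi^3}+\Big(\frac{c_2}2-\frac{c_1}4\Big)\frac{\kappa_1}{\xi^2}+O(\eps^2/\xi).
\]
By \eqref{eq:fN} and \eqref{eq:fsmall}, these two coefficients equal the leading coefficients of $T$ and $U$. From \eqref{eq:TWtail} and \eqref{eq:Uasy} we get $c_1=\frac3{64}$ and $\frac{c_2}2-\frac{c_1}4=-\frac3{256}$. Thus $c_2=0$, and \eqref{eq:D2} follows. \qed

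\appendix

\section{Consistency with results for the Bessel kernel}

As $\lambda\to0^+$, $F(s;\lambda)$ tends to the logarithm of the Bessel determinant \cite[Section 5]{DXZ}. Our estimates are uniform in $\lambda$, so they pass to this limit, with $m(s)=1-\alpha/\sqrt s$ and, for $\alpha>0$, $a=\alpha^2$. This gives three checks, none of which is used in the proofs.

For $\alpha=1$ the determinant equals $e^{-s/4}I_0(\sqrt s)$; see \cite{FH}. With $z=\sqrt s$, the corrections in \eqref{eq:large} are
\[
-\frac18\ln\Big(1-\frac1z\Big)+\frac3{128(z-1)^3}=\frac1{8z}+\frac1{16z^2}+\frac{25}{384z^3}+\frac{13}{128z^4}+O(z^{-5}).
\]
This is the expansion of $\ln\big(\sqrt{2\pi z}\,e^{-z}I_0(z)\big)$.

For $\alpha\to\infty$, the right side of \eqref{eq:Casy} becomes
\[
\frac{\alpha^2}2\ln\alpha-\frac34\alpha^2-\frac1{12}\ln\alpha+\zeta_R'(-1)+o(1),
\]
which is Barnes' asymptotic formula for $\ln\big(G(1+\alpha)(2\pi)^{-\alpha/2}\big)$.

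Finally, put $h_\alpha=2^{-1/3}\alpha^{-2/3}$ and $s=\alpha^2(1-h_\alpha t)^2$, with $t$ bounded. Then $\kappa_1=3h_\alpha$ and $x=t+\frac3{10}h_\alpha t^2+O(h_\alpha^2)$. By \eqref{eq:soft}, the determinant equals
\[
\TW(t)+h_\alpha\Big(\frac{3t^2}{10}\TW'(t)-\frac15\TW''(t)\Big)+O(h_\alpha^2),
\]
in agreement with \cite{Bor}.

\end{document}
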